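\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\U}{{\rm U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\spa}{\mathfrak{sp}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\End}{{\rm End}\,}
\newcommand{\str}{\operatorname{str}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\wh}{\widehat}
\newcommand{\hF}{\wh F}
\newcommand{\bi}{\bar{\imath}}
\newcommand{\bj}{\bar{\jmath}}
\newcommand{\di}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\ta}{\theta}
\newcommand{\om}{\omega}
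\newcommand{\la}{\lambda}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf Harish-Chandra images of orthosymplectic
Segal--Sugawara vectors via the Gauss decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and elementary proof of the formulas of Molev, Nurcombe and Ragoucy
for the Harish-Chandra images of the Segal--Sugawara vectors for $\osp_{M|2n}$.
The generating series of the vectors is the Gaussian average of one element of the loop
group, the Cayley transform of a matrix of rank two. The Gauss decomposition of this
element reduces the problem to a calculation with $2\times 2$ matrices.
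One argument covers all values of $M$ and $n$, including the symplectic Lie algebras.
\end{abstract}

\section{Introduction}
\label{sec:int}

Molev and Nurcombe \cite{mn} recently found explicit {\em Segal--Sugawara vectors}
$\Phi_2,\Phi_3,\dots$ for the orthosymplectic Lie superalgebra $\g=\osp_{M|2n}$.
These are vectors annihilated by $\g[t]$ in the vacuum module at the critical level over
the affine Kac--Moody superalgebra $\wh\g$. All such vectors form a commutative
subalgebra $\z(\wh\g)$ of $\U(t^{-1}\g[t^{-1}])$, which for simple Lie algebras
was described by Feigin and Frenkel \cite{ff}.
The main theorem of Molev, Nurcombe and Ragoucy \cite[Theorem~2.1]{mnr}
expresses the Harish-Chandra image of $\Phi_k$ through noncommutative complete
supersymmetric functions. It underlies their results on Casimir elements and Sugawara
operators and their conjectures on $\z(\wh\g)$; see \cite{lmz} for subsequent work.

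In this paper we derive that theorem (Theorem~\ref{thm:hch} below) directly from the
definition of $\Phi_k$. The proof has three steps.
First, Wick's formula presents the series of all the $\Phi_k$ as a Gaussian average of a
single exponential. This exponential represents the Cayley transform
of a matrix of rank two. Second, the Harish-Chandra image of an element of the loop group
is the diagonal factor of its Gauss decomposition. For our element this factor is a product
of ratios of $2\times 2$ determinants. Third, we take the average one pair of
indices $i,i'$ at a time. Each pair contributes two first order differential operators,
and their product is the answer (Proposition~\ref{prop:prod}).

The proof in \cite{mnr} follows the method developed for the orthogonal and symplectic
Lie algebras by Molev and Mukhin \cite{mm}; see also \cite[Ch.~11 and 13]{m:so}.
Yangian characters are computed in special bases of harmonic polynomials and moved to the
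dual Yangian. Their classical limit is then extracted with the help of binomial identities,
separately for odd and even $M$. For even $M\leqslant 2n$ the symmetrizer in the Brauer
algebra can have poles, and a further extrapolation argument is required.
We need none of these steps. Nor do we use the known Lie algebra cases,
or the fact that the $\Phi_k$ lie in $\z(\wh\g)$. The only general results that we quote are the
Poincar\'e--Birkhoff--Witt theorem and the Campbell--Hausdorff formula.
The symplectic case $M=0$ is covered at the same time (Corollary~\ref{cor:sp}).

The individual tools are well known. Encoding noncommutative determinants and permanents
by a doubled set of auxiliary variables is a technique of Itoh and Umeda
\cite{iu}, \cite{i}. Lemma~\ref{lem:rules}\,(i) is an identity of Cayley type;
cf.~\cite{css}. The elimination step in Lemma~\ref{lem:gauss} is the Sherman--Morrison
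formula, and the operator $S$ of Sec.~\ref{subsec:ct} is the usual passage from the Weyl symbol
of a pseudo-differential operator to its standard symbol.
Products of first order operators and their inverses, as in Proposition~\ref{prop:prod},
are used for the general linear Lie superalgebras in \cite{afn} and
\cite[Appendix~A]{mnr}. A direct calculation of the image of the Pfaffian-type
vector in type $D$, by different means, is due to Rozhkovskaya \cite{ro}.
Riesen \cite{ri} obtained another construction of the orthosymplectic vectors, and extended
the Feigin--Frenkel isomorphism to complex rank, taking the Lie algebra formulas as input.

\section{Main theorem}
\label{sec:mth}

\subsection{Notation and definitions}
\label{subsec:def}

Our conventions agree with \cite{mnr}. Fix integers $M,n\geqslant 0$ and put
\[
N=M+2n,\qquad \om=M-2n,\qquad m=\lfloor M/2\rfloor,\qquad \nu=n+m,\qquad i'=N+1-i.
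\]
An index $i\in\{1,\dots,N\}$ has parity $\bi=1$ if $i\leqslant n$ or $i\geqslant n'$,
and $\bi=0$ otherwise. Write $\ve_i=(-1)^{\bi}$, and let $\ta_i=1$ for $i<n'$ and
$\ta_i=-1$ for $i\geqslant n'$. Then
\begin{equation}\label{signs}
\ve_{i'}=\ve_i,\qquad \ta_i\,\ta_{i'}=\ve_i,\qquad \ve_1+\dots+\ve_N=\om.
\end{equation}
Let $e_{ij}$ be the matrix units of $\End\CC^{M|2n}$, and let $E_{ij}$ be the same
elements viewed in the Lie superalgebra $\gl_{M|2n}$. The subalgebra
$\g=\osp_{M|2n}$ is the span of the elements
\[
F_{ij}=E_{ij}-(-1)^{\bi\bj+\bi}\,\ta_i\ta_j\,E_{j'i'}.
\]
We write $Y[r]$ for $Yt^r$. Tensor products of superalgebras obey the sign rule, and we
omit the symbol $\otimes$ between their elements.

\subsection{Segal--Sugawara vectors}
\label{subsec:ssv}

Denote by $e^{(s)}_{ij}$ the matrix units in the $s$-th factor of
$(\End\CC^{M|2n})^{\otimes\ell}$, and set
\[
\hF[r]_s=\sum_{i,j}(-1)^{\bi\bj+\bi+\bj}\,e^{(s)}_{ij}F_{ij}[r].
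\]
The group $\Sym_\ell$ acts on $(\CC^{M|2n})^{\otimes\ell}$, the transposition $(s_1\,s_2)$
acting as $P_{s_1s_2}=\sum_{i,j}\ve_j\,e^{(s_1)}_{ij}e^{(s_2)}_{ji}$. Let $H^{(\ell)}$
be the mean of the $\ell!$ permutation operators. The supertrace is given by
$\str e_{ij}=\delta_{ij}\ve_i$.
The vectors of \cite{mn}, which extend those of \cite{m:ss}, are
\begin{equation}\label{phi}
\Phi_k=\sum_{\la\vdash k,\ \ell\text{ even}}\ \frac{\ell!\,c_\la}{k!}\,
\prod_{i=\ell}^{k-1}(\om-1+i)\cdot
\str_{1,\dots,\ell}H^{(\ell)}\hF[-\la_1]_1\cdots\hF[-\la_\ell]_\ell .
\end{equation}
Here $\ell$ is the length of the partition $\la$, and $c_\la$ counts the permutations of
cycle type $\la$ in $\Sym_k$. We put $\Phi_0=1$.

\subsection{Harish-Chandra homomorphism}
\label{subsec:hch}

Let $\h$ be the span of the elements $\mu_i=F_{ii}=E_{ii}-E_{i'i'}$, so that
$\mu_{i'}=-\mu_i$, and let $\n_-$ be the span of the $F_{ij}$ with $i>j$.
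The vectors $\Phi_k$ have weight zero with respect to $\h$.
The {\em Harish-Chandra homomorphism}
\[
\f:\U\big(t^{-1}\g[t^{-1}]\big)^{\h}\to\U\big(t^{-1}\h[t^{-1}]\big)
\]
sends an element of weight zero to the unique polynomial in the $\mu_i[-r]$ which is congruent
to it modulo the left ideal generated by $t^{-1}\n_-[t^{-1}]$.

Consider the operators
\[
y_i=\ve_i\,\tau+\mu_i[-1],\qquad i=1,\dots,N,
\]
on $\U(t^{-1}\h[t^{-1}])$, where $\tau$ is the derivation with
$\tau(\mu_i[-r])=r\,\mu_i[-r-1]$. For $i_1<\dots<i_s$ put
\[
h_k(y_{i_1},\dots,y_{i_s})=\sum_{k_1+\dots+k_s=k}y_{i_1}^{k_1}\cdots y_{i_s}^{k_s},
\]
where the exponents are nonnegative integers, and the exponent of $y_i$ is
at most $1$ whenever $\bi=1$.

\begin{thm}[{\cite[Theorem~2.1]{mnr}}]\label{thm:hch}
For $M=2m+1$ we have
\[
\f(\Phi_k)=h_k(y_1,\dots,y_\nu,y_{\nu'},\dots,y_{1'})\,1.
\]
For $M=2m$ with $m\geqslant 1$ we have
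\[
\f(\Phi_k)=\tfrac12\,h_k(y_1,\dots,y_{\nu-1},y_{\nu'},\dots,y_{1'})\,1
+\tfrac12\,h_k(y_1,\dots,y_{\nu},y_{(\nu-1)'},\dots,y_{1'})\,1.
\]
\end{thm}

Both cases are contained in one product formula. Let $q$ be a variable and set
\[
L_i=1-q\,\ve_i\,y_i=1-q\big(\tau+\ve_i\,\mu_i[-1]\big).
\]
Put $\kappa=1$ if $M$ is even and $\kappa=0$ if $M$ is odd.

\begin{prop}\label{prop:prod}
For all $M,n\geqslant 0$,
\begin{equation}\label{prod}
\sum_{k\geqslant 0}\f(\Phi_k)\,q^k=
L_1^{-\ve_1}\cdots L_\nu^{-\ve_\nu}\,(1-q\tau)^{\kappa}\,
L_{\nu'}^{-\ve_\nu}\cdots L_{1'}^{-\ve_1}\,1.
\end{equation}
\end{prop}

The factor $L_i^{-\ve_i}$ equals $1+qy_i$ if $\bi=1$, and $\sum_r q^ry_i^r$ if $\bi=0$.
So for odd $M$ the proposition is the theorem in generating function form. If $M=2m\geqslant 2$,
then $\ve_\nu=1$ and $L_\nu+L_{\nu'}=2(1-q\tau)$. The three middle factors in \eqref{prod}
therefore multiply to
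\[
L_\nu^{-1}(1-q\tau)L_{\nu'}^{-1}=\tfrac12\big(L_{\nu'}^{-1}+L_\nu^{-1}\big),
\]
which gives the half-sum in the theorem. Thus it remains to prove \eqref{prod}.

\section{Proof of Theorem~\ref{thm:hch}}
\label{sec:pt}

We will construct an exponential $G$ whose average is the series of the $\Phi_k$
(Lemma~\ref{lem:gen}), find $\f(G)$ (Lemma~\ref{lem:gauss}), and then average the result.

It is convenient to work in $\U=\U(t^{-1}\gl_{M|2n}[t^{-1}])$. By the
Poincar\'e--Birkhoff--Witt theorem, $\U$ is the direct sum of the algebra of polynomials in the
$E_{ii}[-r]$ and the subspace
\[
\sum_{i<j,\ r\geqslant1}E_{ij}[-r]\,\U+\sum_{i>j,\ r\geqslant1}\U\,E_{ij}[-r].
\]
Since $\h$ consists of diagonal matrices and $\n_-$ of strictly lower triangular ones, the projection to
the first summand extends $\f$, and we denote it by $\f$ as well.
Grade $\U$ by $\deg E_{ij}[-r]=r$. Infinite series below are taken in the completion
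with respect to this grading; each of their homogeneous components is a finite sum.
Linear maps defined on one tensor factor act as the identity on the others.

\subsection{Gaussian averages}
\label{subsec:ga}

Let $R$ be the free supercommutative algebra with generators $a_i,b_i$ of parity $\bi$,
for $i=1,\dots,N$. Define a linear functional on $R$ by
\[
\Big\langle\prod_i(a_ib_i)^{r_i}\Big\rangle=\prod_i r_i!\qquad(r_i\leqslant 1\text{ if }\bi=1),
\]
and let it vanish on any monomial whose degrees in $a_i$ and $b_i$ differ for some $i$.
It is multiplicative on factors which involve disjoint sets of indices. With $\di_i$ denoting the
left derivative in $b_i$, and $\xi$ an even variable, a check on monomials gives
\begin{equation}\label{parts}
\av{a_i\,\phi}=\av{\di_i\,\phi},\qquad
\av{\exp(\xi\,b_ia_i)}=(1-\xi)^{-\ve_i}.
\end{equation}

For $r<0$ introduce the even element $X[r]=\sum_{i,j}a_iF_{ij}[r]\,b_j$ of $R\otimes\U$.
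In the terms which come from the second summand of $F_{ij}$, reverse the order of the three
factors and replace $(i,j)$ by $(j',i')$. By \eqref{signs}, this gives
\begin{equation}\label{xtwo}
X[r]=\sum_{i,j}a_i\,E_{ij}[r]\,b_j-\sum_{i,j}\ta_ib_{i'}\,E_{ij}[r]\,\ta_{j'}a_{j'}.
\end{equation}

\begin{lemma}[Wick's formula]\label{lem:wick}
For any negative integers $r_1,\dots,r_\ell$,
\[
\av{X[r_1]\cdots X[r_\ell]}=\ell!\,\str_{1,\dots,\ell}H^{(\ell)}\hF[r_1]_1\cdots\hF[r_\ell]_\ell.
\]
Both sides are zero if $\ell$ is odd.
\end{lemma}

\begin{proof}
The even elements $\pi_s=\sum_{i,j}e^{(s)}_{ji}a_ib_j$ satisfy $\str_s\pi_s\hF[r]_s=X[r]$,
and $\pi_s$ commutes with the matrices $\hF[r]$ in the other tensor factors. So it suffices to show that
$\av{\pi_1\cdots\pi_\ell}=\ell!\,H^{(\ell)}$. Put $\psi=\pi_2\cdots\pi_\ell$. By \eqref{parts},
\[
\av{\pi_1\psi}=\av{\psi}+\av{\Delta\psi},\qquad
\Delta=\sum_{i,j}(-1)^{\bi\bj}\,e^{(1)}_{ji}\,b_j\,\di_i .
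\]
For $s\geqslant 2$ we have
$\Delta\pi_s=\sum_{i,j,l}\ve_i\,e^{(1)}_{ji}e^{(s)}_{il}a_lb_j=P_{1s}\pi_s$.
The Leibniz rule now gives $\av{\pi_1\psi}=(1+P_{12}+\dots+P_{1\ell})\av{\psi}$, and the formula
follows by induction on $\ell$.

The automorphism $a_i\mapsto\ta_ib_{i'}$, $b_i\mapsto\ta_{i'}a_{i'}$ of $R$ takes $a_ib_i$ to
$a_{i'}b_{i'}$ and so preserves the average. It swaps the two sums in \eqref{xtwo} and so changes the
sign of $X[r]$. This proves the last claim.
\end{proof}

Formula \eqref{xtwo} says that $X[r]=\sum_{i,j}u_iE_{ij}[r]\,v_j$, with the rows and columns
\[
u_i=\begin{pmatrix}a_i&\ta_ib_{i'}\end{pmatrix},\qquad
v_j=\begin{pmatrix}b_j\\-\ta_{j'}a_{j'}\end{pmatrix}.
\]
Multiplying them in the two possible orders, we get the elements $x_{ij}=u_iv_j$ of $R$ and the
$2\times 2$ matrices
\[
w_i=v_iu_i=\begin{pmatrix}b_ia_i&\ta_i\,b_ib_{i'}\\-\ta_i\,a_ia_{i'}&-b_{i'}a_{i'}\end{pmatrix}.
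\]
The entries of $w_i$ are even, hence central. We identify scalars with scalar matrices.
For any $2\times2$ matrix $C$ with even entries,
\begin{equation}\label{wrel}
u_i\,C\,v_i=\ve_i\tr(Cw_i),\qquad\text{and also}\qquad w_{i'}=w_i-\tr w_i.
\end{equation}
For $s=0,1,\dots,\nu$ set
\[
W_s=\sum_{s<i<s'}w_i,\qquad \om_s=\sum_{s<i<s'}\ve_i.
\]
In particular, $\om_0=\om$ and $\om_\nu=1-\kappa$. The matrix $W_s$ is traceless, so that
$W_s^2$ is a scalar $D_s$. Let $R_s$ be the subalgebra of $R$ generated by the $x_{ij}$ with
$s<i,j<s'$. We grade it by the degree in the variables $b_i$, so that $x_{ij}$ has degree $1$.
By \eqref{wrel},
\[
D_s=\tfrac12\sum_{s<i,j<s'}\ve_i\,x_{ij}x_{ji}\in R_s,\qquad \tr w_s=\ve_s\,x_{ss}\in R_{s-1}.
\]

Take two more variables $z$ and $p$, and put $\rho=-\di_p$. We record the degree of an element
along with its average by means of the $\CC[z]$-linear map
\[
I_s:R_s[z]\to\CC[z,p,p^{-1}],\qquad
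I_s(\phi)=\av{\phi}\,p^{\,1-\om_s-\ell}\quad\text{for $\phi\in R_s$ of degree $\ell$}.
\]
Let $T_s$ denote the substitution $z\mapsto z+\frac12\tr w_s$. Note that $\di_z$ is locally
nilpotent on $\CC[z,p,p^{-1}]$, so the operator $p+c\,\di_z$ is invertible for every $c\in\CC$.

\begin{lemma}\label{lem:rules}
For $\phi\in R_s[z]$ we have
\begin{itemize}
\item[\rm(i)] $I_s(D_s\,\phi)=\rho^2\,I_s(\phi)$;
\item[\rm(ii)] $I_{s-1}(T_s\,\phi)=\big(p^2-\frac14\di_z^2\big)^{-\ve_s}I_s(\phi)$, if $s\geqslant1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume that $\phi\in R_s$ has degree $\ell$. With all sums taken over $s<i<s'$, we have
\[
D_s=\alpha^2-\gamma\beta,\qquad
\alpha=\sum b_ia_i,\quad \beta=\sum\ta_i\,b_ib_{i'},\quad \gamma=\sum\ta_i\,a_ia_{i'}.
\]
If $\psi$ is a polynomial in the variables with these indices, of degree $d$ in the $b_i$,
then the first rule in \eqref{parts} gives
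\[
\av{\alpha\,\psi}=(\om_s+d)\av{\psi},\qquad
\av{\gamma\,\psi}=\av{\delta\psi},\qquad\text{where}\quad\delta=\sum\ta_{i'}a_{i'}\di_i.
\]
The even derivation $\delta$ satisfies $\delta\beta=2\alpha$. It kills each generator
$x_{ij}=a_ib_j-\ta_i\ta_{j'}b_{i'}a_{j'}$ of $R_s$, so that $\delta\phi=0$. Hence
\[
\av{D_s\,\phi}=\av{\alpha^2\phi}-2\av{\alpha\,\phi}=(\om_s+\ell-1)(\om_s+\ell)\av{\phi}.
\]
This is (i), because $D_s$ has degree $2$.

(ii) We have $T_s=\exp(\frac12\tr w_s\cdot\di_z)$. The element $\tr w_s=b_sa_s-b_{s'}a_{s'}$ has
degree $1$ and its variables do not occur in $\phi$. Since $\om_{s-1}=\om_s+2\ve_s$, we get
\[
I_{s-1}(T_s\,\phi)=p^{-2\ve_s}
\Big\langle\exp\Big((b_sa_s-b_{s'}a_{s'})\frac{\di_z}{2p}\Big)\Big\rangle\,I_s(\phi).
\]
By \eqref{parts}, the average here equals $(1-\di_z/2p)^{-\ve_s}(1+\di_z/2p)^{-\ve_s}$.
\end{proof}

\subsection{Cayley transform}
\label{subsec:ct}

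Call an $N\times N$ matrix $A$ over $R[z]$ {\em even} if $A_{ij}$ has parity $\bi+\bj$.
The map $A\mapsto\sum(-1)^{\bi\bj+\bj}A_{ij}e_{ij}$ on even matrices is multiplicative
for the ordinary matrix product. Therefore the elements
\[
E(A)[r]=\sum_{i,j}(-1)^{\bi\bj+\bj}A_{ij}E_{ij}[r]
\]
satisfy $\big[E(A)[r],E(B)[s]\big]=E(AB-BA)[r+s]$. The series $g=1+O(t^{-1})$ in $t^{-1}$
with even matrix coefficients form a group. By the Campbell--Hausdorff formula, the map
\[
\Gamma(g)=\exp\sum_{r\geqslant1}E(A_r)[-r],\qquad\text{where}\quad \log g=\sum_{r\geqslant1}A_r\,t^{-r},
\]
is a homomorphism from this group to the group of units in the completion of $R[z]\otimes\U$.

Let $u$ be the $N\times2$ matrix with rows $u_i$, let $v$ be the $2\times N$ matrix with
columns $v_j$, and put $x=uv=[x_{ij}]$. Then $X[r]=E(x)[r]$; in particular, the $X[r]$ commute with each other.
Since $vu=W_0$, we have $x^{r+1}=uW_0^rv$, and so $x^3=D_0\,x$.
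From now on $g$ denotes the Cayley transform
\begin{equation}\label{cayley}
g=\big(t-z+\tfrac12x\big)\big(t-z-\tfrac12x\big)^{-1}=1+u\big(t-z-\tfrac12W_0\big)^{-1}v,
\end{equation}
and $G=\Gamma(g)$. The coefficient of $t^{-r}$ in $\log g$ is
$\frac1r\big((z+\frac12x)^r-(z-\frac12x)^r\big)$, an odd polynomial in $x$. Hence
\begin{equation}\label{gexp}
G=\exp\sum_{r\geqslant1}f_r(z,D_0)\,X[-r],
\end{equation}
where the polynomials $f_r$ are defined by
\[
f_r(z,\xi^2)=\frac{(z+\xi/2)^r-(z-\xi/2)^r}{r\,\xi}.
\]
Introduce the operator $S=\exp(\frac12\rho\,\di_z)$ on $\CC[z,p,p^{-1}]$.

\begin{lemma}\label{lem:gen}
We have
\[
\big(S\,I_0(G)\big)\big|_{z=0}=\sum_{k\geqslant0}\Phi_k\,p^{\,1-\om-k}.
\]
\end{lemma}

\begin{proof}
Expand the exponential \eqref{gexp}. By Lemma~\ref{lem:rules}\,(i), the map $I_0$ turns $D_0$ into
$\rho^2$. Applying $S$ and setting $z=0$ then replaces $z$ by $\rho/2$. Since
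$f_r(\rho/2,\rho^2)=\rho^{r-1}/r$, the left hand side equals
\[
\sum_{\ell\geqslant0}\frac1{\ell!}\sum_{r_1,\dots,r_\ell\geqslant1}
\frac{\av{X[-r_1]\cdots X[-r_\ell]}}{r_1\cdots r_\ell}\;\rho^{\,r_1+\dots+r_\ell-\ell}\,p^{\,1-\om-\ell}.
\]
The terms in which $(r_1,\dots,r_\ell)$ is a rearrangement of a partition $\la$ of $k$ add up to
\[
\frac{c_\la}{k!}\,\av{X[-\la_1]\cdots X[-\la_\ell]}\;\rho^{\,k-\ell}p^{\,1-\om-\ell}
=\frac{c_\la}{k!}\,\av{X[-\la_1]\cdots X[-\la_\ell]}\,
\prod_{i=\ell}^{k-1}(\om-1+i)\cdot p^{\,1-\om-k}.
\]
By Lemma~\ref{lem:wick}, this is zero for odd $\ell$, and for even $\ell$ it is the term of \eqref{phi}
labelled by $\la$, multiplied by $p^{\,1-\om-k}$.
\end{proof}

\subsection{Gauss decomposition}
\label{subsec:gd}

For $s=1,\dots,\nu$ define the series $\eta_s$ by
\[
\eta_s(z,\xi^2)=\ve_s\sum_{r\geqslant1}\frac{\mu_s[-r]}{r}\Big((z+\xi/2)^r+(z-\xi/2)^r\Big).
\]
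Define series $G_s$ with coefficients in $R_s[z]$ by the descending recursion
\begin{equation}\label{rec}
G_\nu=1,\qquad G_{s-1}=e^{-\eta_s(z,D_{s-1})}\;T_s\big(e^{\eta_s(z,D_s)}\,G_s\big).
\end{equation}

\begin{lemma}\label{lem:gauss}
We have $\f(G)=G_0$.
\end{lemma}

\begin{proof}
For $j=0,1,\dots,N$ put
\[
B_j=z-\tfrac12W_0+w_1+\dots+w_j,\qquad C_j=(t-B_j)^{-1},
\]
and let $g^{(j)}$ be the $j\times j$ matrix with the entries $\delta_{il}+u_iC_jv_l$.
By \eqref{cayley}, $g^{(N)}=g$. The bottom right entry $d_j=1+u_jC_jv_j$ of $g^{(j)}$ is even and
invertible. Since $C_{j-1}^{-1}=C_j^{-1}+w_j$ and $w_jC_jw_j=(d_j-1)w_j$, we have
\[
C_{j-1}=C_j-d_j^{-1}C_jw_jC_j.
\]
Multiply this by $u_i$ on the left and by $v_l$ on the right, for $i,l<j$. We find that $g^{(j-1)}$ is the Schur
complement of $d_j$ in $g^{(j)}$, that is,
\[
g^{(j)}=\begin{pmatrix}1&*\\0&1\end{pmatrix}
\begin{pmatrix}g^{(j-1)}&0\\0&d_j\end{pmatrix}
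\begin{pmatrix}1&0\\ *&1\end{pmatrix}.
\]
By iteration, $g=g_+\,d\,g_-$, where $d=\diag(d_1,\dots,d_N)$, while $g_+$ and $g_-$ are upper and lower
unitriangular. All three factors are even and have the form $1+O(t^{-1})$. Thus
$G=\Gamma(g_+)\Gamma(d)\Gamma(g_-)$, and the definition of $\f$ gives $\f(G)=\Gamma(d)$.

By \eqref{wrel}, $(u_jC_jv_j)^r=\ve_j\tr\,(C_jw_j)^r$ for $r\geqslant1$. Therefore
\[
\log d_j=\ve_j\log\det(1+C_jw_j)=\ve_j\log\frac{\det(t-B_{j-1})}{\det(t-B_j)}
=\ve_j\sum_{r\geqslant1}\frac{t^{-r}}{r}\big(\tr B_j^r-\tr B_{j-1}^r\big).
\]
For $0\leqslant s\leqslant\nu$ put $z_s=z+\frac12(\tr w_1+\dots+\tr w_s)$. The second relation in
\eqref{wrel} shows that
\[
B_s=z_s-\tfrac12W_s,\qquad B_{N-s}=z_s+\tfrac12W_s.
\]
As $W_s$ is traceless and $W_s^2=D_s$, both $\tr B_s^r$ and $\tr B_{N-s}^r$ are obtained from
$(z_s+\xi/2)^r+(z_s-\xi/2)^r$ by putting $\xi^2=D_s$. Hence $\log d_{j'}=-\log d_j$ for all $j$;
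in particular, the middle entry is $1$ when $M$ is odd. Since $E_{ss}-E_{s's'}=\mu_s$, we conclude that
\[
\f(G)=\Gamma(d)=\exp\sum_{s=1}^{\nu}\big(\eta_s(z_s,D_s)-\eta_s(z_{s-1},D_{s-1})\big).
\]
Unwinding \eqref{rec} gives the same expression for $G_0$, because $z_s=T_1\cdots T_s\,z$.
\end{proof}

\subsection{The product formula}
\label{subsec:pf}

We can now prove Proposition~\ref{prop:prod}. Apply $I_{s-1}$ to the recursion \eqref{rec}. By the two parts of
Lemma~\ref{lem:rules},
\begin{equation}\label{step}
I_{s-1}(G_{s-1})=e^{-\eta_s(z,\rho^2)}\,(p_-p_+)^{-\ve_s}\,e^{\eta_s(z,\rho^2)}\,I_s(G_s),
\qquad p_\pm=p\pm\tfrac12\di_z.
\end{equation}
Put $z_\pm=z\pm\frac12\rho$ and $\mu_i(z)=\sum_{r\geqslant1}\mu_i[-r]\,z^{r-1}$.
Since $[p,\rho]=1$, we have $[p_\pm,z_\pm]=\pm1$ and $[p_\pm,z_\mp]=0$. Hence
\[
e^{-\eta_s(z,\rho^2)}\,p_\pm\,e^{\eta_s(z,\rho^2)}=p_\pm\pm\ve_s\,\mu_s(z_\pm).
\]
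Conjugation by $S$ takes $z_-,z_+,p_-,p_+$ to $z,\,z+\rho,\,p-\di_z,\,p$, respectively. So \eqref{step} becomes
\begin{equation}\label{steps}
S\,I_{s-1}(G_{s-1})=K_s^{-\ve_s}J_s^{-\ve_s}\,S\,I_s(G_s),
\end{equation}
where
\[
K_i=p-\di_z-\ve_i\,\mu_i(z),\qquad J_i=p+\ve_i\,\mu_i(z+\rho).
\]
These operators are invertible, because $p-\di_z$ and $p$ are invertible and the remaining terms raise the
degree in $\U$. The recursion \eqref{steps} starts from
$S\,I_\nu(G_\nu)=p^\kappa=(p-\di_z)^\kappa\,1$.

Both $p$ and $z+\rho$ commute with $z$ and with $p-\di_z$. Thus each $J_i$ commutes with $p-\di_z$ and with all the
$K_j$. Moreover,
\[
J_i\,1=p+\ve_i\,\mu_i(z)=K_{i'}\,1.
\]
Since $J_i$ and $K_{i'}$ commute, we also have $J_i^{-1}1=K_{i'}^{-1}1$.
Iterate \eqref{steps}, and then move the factors $J_\nu^{-\ve_\nu},\dots,J_1^{-\ve_1}$, in this order,
to the right until they act on $1$. Together with Lemma~\ref{lem:gauss}, this yields
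\begin{equation}\label{final}
S\,I_0\big(\f(G)\big)=K_1^{-\ve_1}\cdots K_\nu^{-\ve_\nu}\,(p-\di_z)^\kappa\,
K_{\nu'}^{-\ve_\nu}\cdots K_{1'}^{-\ve_1}\,1.
\end{equation}

Now set $z=0$ and $q=p^{-1}$. The map $\f$ acts only on $\U$ and so commutes with $I_0$ and $S$.
By Lemma~\ref{lem:gen}, the left hand side of \eqref{final} becomes
$p^{1-\om}\sum_k\f(\Phi_k)\,q^k$.
On the right hand side $p$ commutes with all the operators present. Taking it out of each factor produces
$p^{\kappa-(\om_0-\om_\nu)}=p^{1-\om}$ times the right hand side of \eqref{prod}, with $\di_z$ in place of $\tau$ and
$\mu_i(z)$ in place of $\mu_i[-1]$. Finally, the algebra homomorphism $\phi\mapsto e^{z\tau}\phi$ on
$\U(t^{-1}\h[t^{-1}])$ takes $\mu_i[-1]$ to $\mu_i(z)$, intertwines $\tau$ with $\di_z$, and is undone by setting
$z=0$. So this evaluation restores $\tau$ and $\mu_i[-1]$, and we obtain \eqref{prod}.
Proposition~\ref{prop:prod} and Theorem~\ref{thm:hch} are proved. \qed

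\subsection{Symplectic Lie algebras}
\label{subsec:sp}

For $M=0$ we have $\kappa=1$ and $\ve_i=-1$ for all $i$, so the right hand side of \eqref{prod} is a polynomial in $q$.
Its coefficients give the formula of \cite{mm} and \cite[Sec.~13.1]{m:so} for $\osp_{0|2n}\cong\spa_{2n}$,
which was reproved by extrapolation in \cite[Sec.~6.4]{mnr}.
For noncommuting variables put $e_k(\xi_1,\dots,\xi_s)=\sum_{i_1>\dots>i_k}\xi_{i_1}\cdots\xi_{i_k}$.

\begin{cor}\label{cor:sp}
If $M=0$, then for all $k\geqslant1$,
\[
\f(\Phi_k)=(-1)^k\,e_k\big(\tau+\mu_1[-1],\dots,\tau+\mu_n[-1],\ \tau,\
\tau-\mu_n[-1],\dots,\tau-\mu_1[-1]\big)\,1.
\]
\end{cor}

\begin{remark}\label{rem:borel}
The proof of Proposition~\ref{prop:prod} used the parities and the signs $\ta_i=\pm1$ only through
\eqref{signs}. Hence \eqref{prod} also holds, with the same definitions, for every other arrangement of
the even and odd indices which is symmetric under $i\mapsto i'$. This gives the images of the $\Phi_k$ for the
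corresponding Borel subalgebras of $\osp_{M|2n}$.
\end{remark}

\end{document}
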